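\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[On the quantum non-commutative leapfrog map]{On the quantum non-commutative leapfrog map and a duality for networks on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-commutative leapfrog map; quantum integrable systems; non-commutative networks; HOMFLYPT skein algebra; Turaev coproduct.}

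\begin{abstract}
We quantize the non-commutative leapfrog map, together with the integrable system of any non-commutative network on a cylinder closed up into a torus. First, to a network on a framed surface $S$ we attach an element $\Psi$ of the tensor product of the HOMFLYPT skein algebras of $S$ and of the conjugate surface. Then we prove that $\Psi$ exchanges the product of either algebra with Turaev's coproduct of the other. On the torus this coproduct is cocommutative, so the coefficients of $\Psi$ are commuting quantum Hamiltonians. Finally, we show that the quantum Postnikov moves conserve them. The construction specializes to matrix weights of every size. Ovenhouse's involutive invariants are its classical limit, and the Goncharov--Kenyon quantum Hamiltonians are its rank one case.
\end{abstract}

\maketitle

\section{Introduction}

The leapfrog map is a discrete dynamical system on pairs of polygons in the projective line. Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{GSTV} introduced it as the simplest member of a family that also contains Schwartz's pentagram map \cite{Sch}. Retakh \cite{Ret} proposed a non-commutative version, and Wang and Li \cite{WL} brought it to the form
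\begin{align}\label{leap}
\begin{split}
\tilde X_i&=(X_{i-1}+Y_{i-1})^{-1}X_{i-1}(X_i+Y_i),\\
\tilde Y_i&=(X_i+Y_i)^{-1}Y_i(X_{i+1}+Y_{i+1}),
\end{split}
\end{align}
where $X_i,Y_i$ lie in an associative algebra. Each map of the family is a composition of Postnikov moves on a weighted directed network on a torus. The results closest to ours are the following.

(i) For commuting weights, the networks carry invariant Poisson brackets \cite{GSV}, and the maps are completely integrable \cite{GSTV}.

(ii) Goncharov and Kenyon \cite{GK} quantized the corresponding dimer systems, which Izosimov \cite{Izo} identified with those of networks. Quantum $R$-matrix relations for commutative planar networks are given in \cite{CS}.

(iii) For non-commuting weights, Ovenhouse \cite{Ove} identified the Poisson structure with the Goldman bracket on a conjugate surface $\Sigma$. He proved that the traces of powers of the boundary measurement matrix are in involution. An $r$-matrix proof was given in \cite{AOS}, and a dimer version in \cite{GKo}.

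(iv) Wang and Li \cite{WL} applied this theory to \eqref{leap}, and obtained an invariant bracket and involutive invariants $t_{i,j}$.

(v) Turaev \cite{Tur} quantized the Goldman bracket by the HOMFLYPT skein algebra. Cluster transformations of such algebras were introduced in \cite{HSZ}, and quantum higher rank dimers in the plane were studied in \cite{DKOPT}.

We know of no quantization of the integrable systems in (iii) and (iv), even for matrix weights of a fixed size $n\ge2$. In this paper we construct one for all sizes at once. It comes from an identity that holds on every framed surface, and which also tells what replaces involutivity when the surface is not a torus.

In section \ref{sec_skein} we collect the facts about skein algebras that we use, in particular Turaev's coproduct $\Delta$.

In section \ref{sec_net} we consider a network on a surface $S$ and draw each path twice, on $\Sigma$ and on $S$. This gives a quantum boundary measurement matrix, and from it we define a partition function
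\[
\Psi\in\Sk(\Sigma)\,\widehat\otimes\,\Sk(S).
\]
Its classical limit is the exponential generating series of closed walks. We define $\Psi$ as a trace on a quantum symmetric algebra, an idea taken from the quantum MacMahon master theorem \cite{GLZ}. For a single circle without vertices, $\Psi$ is the Cauchy kernel, which appears in skein theory in \cite{ES}.

In section \ref{sec_dual} we prove the main result, Theorem \ref{thm_dual}:
\[
(1\otimes\Delta)\Psi=\Psi_{12}\Psi_{13},\qquad(\Delta\otimes1)\Psi=\Psi_{13}\Psi_{23}.
\]
Thus the coefficients of $\Psi$ span a subalgebra of $\Sk(\Sigma)$, whose structure constants are those of the coproduct on $S$. They do not depend on the network.

In section \ref{sec_int} we deduce integrability. On the torus $\Delta$ is cocommutative, so the coefficients of $\Psi$ commute (Theorem \ref{thm_comm}). On any surface, a square move changes $\Psi$ by conjugation with a skein dilogarithm (Theorem \ref{thm_move}). Together these give a quantum leapfrog map with infinitely many independent commuting conserved quantities (Theorem \ref{thm_leap}).

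\section{Skein algebras}\label{sec_skein}

\subsection{The HOMFLYPT skein algebra}
Let $\K=\mathbb{Q}(q)$ and $h=q-q^{-1}$. Tensor products are taken over $\K$. We write $\sigma$ for the crossing of two strands, running in the same direction, in which the left strand passes over the right one.

For an oriented surface $F$, the skein algebra $\Sk(F)$ is spanned over $\K[a^{\pm1}]$ by oriented framed links in $F\times[0,1]$, modulo
\[
\sigma-\sigma^{-1}=h,\qquad\text{positive curl}=a,\qquad\text{trivial circle}=(a-a^{-1})/h .
\]
In the first relation $h$ multiplies the oriented smoothing. Diagrams have the blackboard framing, and $xy$ means $x$ placed above $y$. The algebra is graded by $H_1(F,\mathbb Z)$. Braids on $k$ strands span the Hecke algebra $H_k$, with generators $\sigma_1,\dots,\sigma_{k-1}$.

Let $\OO\subset\K$ be the ring of functions regular at $q=1$. The same definition makes sense over $\OO[a^{\pm1},\delta]/(a-a^{-1}-h\delta)$, where $\delta$ is the trivial circle. The result is a free module \cite{Prz}. Its reduction at $q=a=1$ is the polynomial algebra on free homotopy classes of loops, and $(xy-yx)/h$ reduces to the Goldman bracket \cite{Tur}. We call this reduction the classical limit.

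\subsection{The skein dilogarithm}
Let $C$ be an oriented simple closed curve. In an annulus around $C$, define
\[
P_d(C)=\frac{h}{q^d-q^{-d}}\sum_{j=0}^{d-1}\Big(\text{closure of }\sigma_1\cdots\sigma_j\,\sigma_{j+1}^{-1}\cdots\sigma_{d-1}^{-1}\Big).
\]
These elements commute, and the classical limit of $P_d(C)$ is the $d$-fold loop $C^d$. If $x$ is an embedded arc crossing the annulus, let $xu^j$ be the embedded arc that makes $j$ more turns in the direction of $C$. Morton \cite{Mor} proved that
\begin{align}\label{morton}
P_d(C)\,x-x\,P_d(C)=(q^d-q^{-d})\,xu^d
\end{align}
when $x$ crosses $C$ from right to left. As in \cite{HSZ}, we use the skein dilogarithm
\[
\E(C)=\exp\sum_{d\ge1}\frac{(-1)^dP_d(C)}{d\,(q^d-q^{-d})}.
\]

\begin{proposition}\label{prop_dilog}
If $x$ crosses $C$ from right to left, then $\E(C)\,x\,\E(C)^{-1}=x(1+u)^{-1}$. If it crosses from left to right, then $\E(C)\,x\,\E(C)^{-1}=x(1+u)$.
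\end{proposition}
\begin{proof}
Formula \eqref{morton} applies to each arc $xu^j$. On the span of these arcs, the commutator with $\log\E(C)$ is therefore multiplication by $\sum_d(-u)^d/d=-\log(1+u)$.

The rotation through $\pi$ about $C$ interchanges above with below and left with right. It fixes every closed braid, since it conjugates the braid by a half twist. Hence \eqref{morton} changes sign for the other direction of crossing.
\end{proof}

\subsection{Turaev's coproduct}
Suppose that $F$ is framed, that is, equipped with a nowhere vanishing vector field. A diagram $L$ then has a rotation number $r(L)$, counted counterclockwise. A \emph{colouring} of $L$ assigns $1$ or $2$ to each arc between crossings, so that at every crossing one of the following holds.
\begin{enumerate}
\item Both strands keep their colours. The weight is $1$.
\item The upper strand enters with colour $2$, the lower strand enters with colour $1$, and the colours continue along the oriented smoothing. The crossing is smoothed, with weight $h$ for $\sigma$ and $-h$ for $\sigma^{-1}$.
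\end{enumerate}
Let $L_1,L_2$ be the diagrams formed by the two colours. The next theorem, stated here for framed links, extends Jaeger's composition product \cite{Jae} to surfaces.

\begin{theorem}[\cite{Tur}]\label{thm_tur}
There is an algebra homomorphism $\Delta:\Sk(F)\to\Sk(F)\otimes\Sk(F)$ with $\Delta(a)=a\otimes a$ and
\[
\Delta(L)=\sum_{\text{colourings}}(\text{product of weights})\;a^{r(L_2)}L_1\otimes a^{-r(L_1)}L_2 .
\]
\end{theorem}

The rule and its invariance are local, so it also applies to tangles with coloured ends. For diagrams that run along the vector field, all rotation numbers vanish.

\begin{proposition}\label{prop_cocomm}
On the torus with a constant vector field, $\Delta$ is cocommutative.
\end{proposition}
\begin{proof}
By \cite{MS}, the skein algebra of the torus is generated over $\K[a^{\pm1}]$ by the elements $P_d(C)$, with $C$ a straight simple closed curve. So it suffices to treat the closure of $\beta\in H_k$ in a straight annulus, where rotation numbers vanish.

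Consider the part of its coproduct with $k'$ strands of colour $1$ and $k''$ of colour $2$. By \eqref{deodhar}, this is the closure of the trace of right multiplication by $\beta$ on $H_k$, viewed as a free left $H_{k'}\otimes H_{k''}$-module. Left multiplication by the braid that interchanges the two blocks identifies this module with $H_k$ as a left $H_{k''}\otimes H_{k'}$-module. It commutes with right multiplication by $\beta$. Hence interchanging the colours takes the $(k',k'')$ part to the $(k'',k')$ part.
\end{proof}

\section{Quantum non-commutative networks}\label{sec_net}

\subsection{Networks and conjugate surfaces}
\begin{definition}
A \emph{network} on an oriented framed surface $S$ is a finite directed graph $\Gamma\subset S$, positively tangent to the vector field, with two kinds of vertices. A \emph{white} vertex has one incoming edge and two outgoing edges, a left one and a right one. A \emph{black} vertex has a left and a right incoming edge and one outgoing edge.
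\end{definition}

A neighbourhood of $\Gamma$ consists of a band for each edge and a Y-shaped disc for each vertex. The \emph{conjugate surface} $\Sigma$ is assembled from the same oriented bands and discs, with the left and right incoming bands interchanged at every black vertex. It is framed by the direction of the bands, and it retracts onto $\Gamma$. The bracket on non-commutative edge weights used in \cite{Ove,AOS,WL} is, up to a constant factor, the Goldman bracket of $\Sigma$.

A \emph{gate} is a cross-section of a band. A \emph{piece} $N$ is a part of $\Gamma$ that is cut out along gates and contains no directed cycle. It has input gates and output gates, and it may contain bands without vertices. Let $\Sigma_N$ and $S_N$ be its two thickenings.

Let $I$ and $J$ be sequences of $k$ input gates and $k$ output gates. We consider tangles with one incoming end for each term of $I$ and one outgoing end for each term of $J$. The ends on any one gate are placed from left to right in the order of the terms. Let $M_k(N)$ be the space of matrices whose $(I,J)$ entry lies in the tensor product of the skein modules of such tangles in $\Sigma_N$ and in $S_N$. There are three operations.
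\begin{enumerate}
\item \emph{Concatenation} $FG$ is the matrix product, in which the tangles of $G$ are glued after those of $F$.
\item \emph{Stacking} $F*G\in M_{k+l}(N)$, for $F\in M_k(N)$ and $G\in M_l(N)$, places $F$ above $G$ on both surfaces. On each gate, the ends of $F$ are to the left of those of $G$.
\item \emph{Closure} $\Tr F$ is the sum of the diagonal entries with outputs glued to inputs. It is defined when $N$ is the whole network cut along some gates, and it takes values in $\Sk(\Sigma)\otimes\Sk(S)$.
\end{enumerate}
Directly from the definitions,
\begin{align}\label{rules}
\begin{split}
&(F*G)(F'*G')=FF'*GG',\\
&\Tr(FG)=\Tr(GF),\qquad\Tr(F*G)=\Tr F\cdot\Tr G .
\end{split}
\end{align}

\subsection{The quantum boundary measurement matrix}
\begin{definition}
The quantum boundary measurement matrix $T=T_N\in M_1(N)$ has entries
\[
T_{ij}=\sum_{p}p_\Sigma\otimes p_S ,
\]
where $p$ runs over the directed paths from $i$ to $j$, drawn as embedded arcs on the two surfaces. We write $T^{[k]}=T*\cdots*T$, with $k$ factors.
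\end{definition}

We have $T_{NN'}=T_NT_{N'}$, and so $T^{[k]}_{NN'}=T^{[k]}_NT^{[k]}_{N'}$ by \eqref{rules}.

For a piece made only of bands, let $\A_k\subset M_k$ be the subalgebra spanned by braids. For two adjacent strands in one band, put $s=\sigma\otimes1$ and $t=1\otimes\sigma$. These are the crossings on $\Sigma$ and on $S$. Writing $[I]$ for the standard row vectors, define $D\in\A_2$ by
\[
[g,g]\,D=(s-t)\,[g,g],\qquad[g,g']\,D=[g,g']-[g',g]\quad(g\ne g').
\]
Let $D_r\in\A_k$ be $D$ acting on the terms $r$ and $r+1$. Let $\J$ be the left ideal generated by $D_1,\dots,D_{k-1}$.

We call $e\in\A_k$ a \emph{symmetrizer} if
\[
\J e=0,\qquad1-e\in\J .
\]
For a single gate, Proposition \ref{prop_e} provides a symmetrizer $e_k\in H_k\otimes H_k$. For several gates, fix an order of the gates and let $I^\sharp$ be the sorted rearrangement of $I$. If the gate $g$ occurs $k_g$ times in $I$, then
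\begin{align}\label{std}
[I]\,e=\Big(\bigotimes_ge_{k_g}\Big)[I^\sharp]
\end{align}
defines a symmetrizer. The next proposition is the reason for passing to the conjugate surface.

\begin{proposition}\label{prop_rel}
For every piece and every symmetrizer $e$ on its outputs, $\J\,T^{[k]}e=0$. In particular $T^{[k]}e=e\,T^{[k]}e$, where the left factor is any symmetrizer on the inputs.
\end{proposition}
\begin{proof}
Every piece is a concatenation of pieces with one vertex and some extra bands. By \eqref{rules}, it suffices to show that $DT^{[2]}\in M_2(N)D$ for such a piece. A crossing slides along two parallel strands, and strands on different components never meet. This takes care of all entries, except those in which the two strands use the two different branches at the vertex.

Take a white vertex with input $g$, left output $l$ and right output $r$. Let $Y$ be the tangle that uses both branches and has no crossing on either surface. Then
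\[
T^{[2]}_{(g,g),(l,r)}=Y,\qquad T^{[2]}_{(g,g),(r,l)}=stY .
\]
From $s^2=1+hs$ and $t^2=1+ht$ we get $(s-t)st=-(s-t)$. So these entries contribute $(s-t)Y\big([l,r]-[r,l]\big)$ to the row $(g,g)$ of $DT^{[2]}$. This is a multiple of a row of $D$.

Take a black vertex with output $g$, whose inputs $l,r$ are left and right on $S$. On $\Sigma$ they are right and left. Again let $Y$ be the tangle without crossings. The upper strand has to end on the left, so
\[
T^{[2]}_{(l,r),(g,g)}=Ys^{-1},\qquad T^{[2]}_{(r,l),(g,g)}=Yt^{-1}.
\]
The row $(l,r)$ of $DT^{[2]}$ is $Y(s^{-1}-t^{-1})[g,g]=Y(s-t)[g,g]$. This too is a multiple of a row of $D$.
\end{proof}

\subsection{The partition function}
\begin{definition}
Cut $\Gamma$ along enough gates to obtain a piece. The \emph{partition function} of $\Gamma$ is
\begin{align}\label{psi}
\Psi=\sum_{k\ge0}\Tr\big(T^{[k]}e\big).
\end{align}
\end{definition}

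A \emph{flow} is a function from the edges to $\mathbb Z_{\ge0}$ that is conserved at each vertex. Flows are elements of $H_1(\Gamma,\mathbb Z)=H_1(\Sigma,\mathbb Z)$, and $\Psi$ is a formal sum of homogeneous components $\Psi_f$ indexed by flows. A flow is a sum of two flows in only finitely many ways, so such sums can be multiplied.

\begin{proposition}\label{prop_indep}
The partition function depends neither on the symmetrizer nor on the gates.
\end{proposition}
\begin{proof}
Let $e,\tilde e$ be two symmetrizers and $F=T^{[k]}$. Then $\tilde e=e\tilde e$, and $\tilde eFe=Fe$ by Proposition \ref{prop_rel}. Hence
\begin{align}\label{indep}
\Tr(F\tilde e)=\Tr(Fe\tilde e)=\Tr(\tilde eFe)=\Tr(Fe).
\end{align}

Now use the symmetrizers \eqref{std} and write the piece as a concatenation of pieces with one vertex. By Proposition \ref{prop_rel}, we may insert a symmetrizer between any two of them. This shows that $\Psi_f$ is glued from the following local elements.
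\begin{enumerate}
\item On each edge $g$, the element $e_{f(g)}$.
\item At a white vertex, the sum of the entries of its own matrix $T^{[k]}$ over all output sequences with the multiplicities given by $f$.
\item At a black vertex, the entry of its own matrix $T^{[k]}$ for an input sequence with the multiplicities given by $f$. By Proposition \ref{prop_rel}, the choice of this sequence does not matter.
\end{enumerate}
This description does not involve the gates.
\end{proof}

\begin{proposition}\label{prop_class}
The partition function is defined over $\OO$, and its classical limit is
\[
\exp\sum_c\frac{c_\Sigma\otimes c_S}{m(c)} .
\]
Here $c$ runs over closed directed walks up to cyclic rotation, and $c$ is the $m(c)$-th power of a primitive walk.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_e}, the symmetrizers can be chosen over $\OO$. At $q=1$ crossings become permutations. By \eqref{indep}, we may then replace $e$ by the average of the permutations $w\in S_k$, acting on both surfaces. The closure of $T^{[k]}w$ is the product of $\Tr T^j$ over the cycles of $w$, where $j$ is the length of the cycle. The exponential formula gives $\exp\sum_j\Tr(T^j)/j$, which is the stated series.
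\end{proof}

\section{Duality between conjugate surfaces}\label{sec_dual}

In a triple tensor product, $\Psi_{ij}$ denotes $\Psi$ placed in the factors $i$ and $j$.

\begin{theorem}\label{thm_dual}
For every network on an oriented framed surface,
\begin{align}\label{dual}
(1\otimes\Delta)\Psi=\Psi_{12}\Psi_{13},\qquad(\Delta\otimes1)\Psi=\Psi_{13}\Psi_{23}.
\end{align}
\end{theorem}
\begin{proof}
The construction of $\Psi$ is symmetric in $\Sigma$ and the neighbourhood of $\Gamma$ in $S$. So it suffices to prove the first identity.

Fix $k$, and consider sequences of gates in which each term also has a colour. A matrix indexed by such sequences will have entries in a triple tensor product. The first factor is a tangle with all $k$ strands on $\Sigma$. The other two are tangles on $S$ with the strands of colour $1$ and of colour $2$. All our tangles run along the vector field. So the colouring rule on $S$ defines a map $\Delta$ from ordinary matrices to coloured ones, which respects concatenation and closure.

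Call a coloured sequence \emph{ordered} if the terms of colour $1$ come first. Let $p$ be the diagonal idempotent of the ordered sequences. A superscript $(c)$ means that all strands have colour $c$. Put
\[
T'=\sum_{k'+k''=k}\big(T^{[k']}\big)^{(1)}*\big(T^{[k'']}\big)^{(2)},\qquad e'=\sum_{k'+k''=k}e^{(1)}*e^{(2)},
\]
where in $e'$ the two symmetrizers act on $k'$ and $k''$ strands. Both matrices are supported on ordered sequences. By \eqref{rules}, the sum of $\Tr(T'e')$ over $k$ is $\Psi_{12}\Psi_{13}$. We have to prove that
\begin{align}\label{goal}
\Tr\big(\Delta(T^{[k]})\Delta(e)\big)=\Tr(T'e').
\end{align}

\emph{Step 1: the ordered rows.} In $T^{[k]}$, the strand that starts at an earlier term lies above every strand that starts at a later term. If the input is ordered, a strand of colour $2$ therefore never passes over a strand of colour $1$. Following the diagram in the direction of the network, we see that no crossing can be smoothed. Hence
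\begin{align}\label{step1}
p\,\Delta(T^{[k]})=T'.
\end{align}

\emph{Step 2: the coloured relations.} Let $\J'$ be the left ideal generated by the $\Delta(D_r)$ in the algebra of coloured braid matrices. Applying $\Delta$ to the defining properties of $e$ and to Proposition \ref{prop_rel} gives
\[
\J'\Delta(e)=0,\qquad1-\Delta(e)\in\J',\qquad\J'\Delta(T^{[k]})\Delta(e)=0 .
\]
Write $g_c$ for the gate $g$ with colour $c$, and show only the terms $r$ and $r+1$. The rows of $\Delta(D_r)$ are
\begin{subequations}
\begin{align}
&[g_c,g'_{c'}]-[g'_{c'},g_c]\qquad(g\ne g'),\label{r1}\\
&(s-t^{(c)})\,[g_c,g_c],\label{r2}\\
&s\,[g_1,g_2]-[g_2,g_1],\label{r3}\\
&(s-h)\,[g_2,g_1]-[g_1,g_2].\label{r4}
\end{align}
\end{subequations}
Since $s-h=s^{-1}$, the row \eqref{r4} is $-s^{-1}$ times \eqref{r3} and can be dropped.

\emph{Step 3: a second symmetrizer.} For a coloured sequence $I$, let $I^\flat$ be the ordered sequence obtained by moving the terms of colour $1$ to the front, keeping the order within each colour. Let $b_I$ be the positive permutation braid on $\Sigma$ that performs this rearrangement in each band. Define a matrix $b$ by $[I]\,b=b_I[I^\flat]$. Then $b=bp$ and $pb=p$. We claim that $\tilde e=be'$ satisfies
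\begin{align}\label{step3}
1-\tilde e\in\J',\qquad\J'\tilde e=0 .
\end{align}

Repeated use of \eqref{r1} and \eqref{r3} gives $1-b\in\J'$. For ordered sequences, the rows \eqref{r1} and \eqref{r2} with equal colours are the relations defining $e^{(1)}$ and $e^{(2)}$, so $p-e'\in\J'$. Thus $1-\tilde e=(1-b)+b(p-e')\in\J'$.

For the second claim, we multiply each row by $b$.
\begin{enumerate}
\item In \eqref{r1}, the two sequences have the same braid $b_I$. If $c\neq c'$, they also have the same $I^\flat$, and the result is zero. If $c=c'$, the result is $b_I$ times a row of the same type for $I^\flat$.
\item In \eqref{r2}, the two strands stay adjacent and parallel in $b_I$, so $s$ slides through it. The result is $b_I$ times a row of the same type for $I^\flat$.
\item In \eqref{r3}, the braid of the second sequence is $s$ times that of the first. The result is zero.
\end{enumerate}
Rows with equal colours for an ordered sequence are annihilated by $e'$. This proves \eqref{step3}.

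\emph{Step 4: the trace.} By Steps 2 and 3, the computation \eqref{indep} applies to $\Delta(e)$ and $\tilde e$. Using $e'=e'p$, then \eqref{step1}, then $T'b=T'$, we obtain
\[
\Tr\big(\Delta(T^{[k]})\Delta(e)\big)=\Tr\big(\Delta(T^{[k]})\,be'\big)=\Tr\big(e'p\,\Delta(T^{[k]})\,b\big)=\Tr(e'T').
\]
This is \eqref{goal}.
\end{proof}

For a $\K$-linear functional $\xi$ on $\Sk(S)$, we call $\Psi(\xi)=(1\otimes\xi)\Psi$ a \emph{coefficient} of $\Psi$. The first identity in \eqref{dual} says that
\begin{align}\label{conv}
\Psi(\xi)\,\Psi(\eta)=\Psi\big((\xi\otimes\eta)\circ\Delta\big).
\end{align}

\begin{remark}
The smallest example has one white and one black vertex. Two edges run from the white vertex to the black one, and a third edge runs back. Suppose that the two directed cycles $L$ and $R$ pass through the left and the right branch, respectively, at both vertices. A neighbourhood of this network is a pair of pants, and $\Sigma$ is a one-holed torus. From \eqref{psi} one finds
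\[
\Psi_{L+R}=L_\Sigma R_\Sigma\otimes L_SR_S+W\otimes V,
\]
where $W$ is a simple loop on $\Sigma$ and $V$ is a loop with one positive crossing on $S$. Here $\Delta V=V\otimes1+1\otimes V+h\,R_S\otimes L_S$. The coefficient of $R_S\otimes L_S$ in \eqref{dual} is the skein relation $L_\Sigma R_\Sigma+hW=R_\Sigma L_\Sigma$. In particular, the coefficients of $\Psi$ need not commute on a general surface.
\end{remark}

\begin{remark}
To first order in $h$, \eqref{dual} matches the Goldman bracket on $\Sigma$ with the Turaev cobracket on $S$. This has a simple meaning. Suppose that two closed walks share a segment, from a black vertex to a white one. They cross along it on $\Sigma$ exactly when the single walk obtained by reconnecting them crosses itself there on $S$.
\end{remark}

\section{Quantum non-commutative integrability}\label{sec_int}

\subsection{Commuting Hamiltonians on the torus}
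Call a network on the torus \emph{cylindrical} if it is obtained by gluing the two ends of a cylinder on which all edges run from the first end towards the second. Its vector field can be taken homotopic to a constant one. The networks of the leapfrog map and of the pentagram maps in \cite{GSTV,Ove,WL} are of this kind.

For a diagram $L$ on the torus, let $w(L)$ be the sum of the signs of its crossings and $[L]\in\mathbb Z^2$ its homology class. The rule $\chi(L)=q^{w(L)}z^{[L]}$, with $a=q$, respects the skein relations. Put
\[
(1\otimes\chi)\Psi=\sum_{\alpha\in\mathbb Z^2}Z_\alpha z^\alpha .
\]
In a cylindrical network each class $\alpha$ contains finitely many flows, so $Z_\alpha\in\Sk(\Sigma)$.

\begin{theorem}\label{thm_comm}
For a cylindrical network, all coefficients of $\Psi$ commute. In particular, $Z_\alpha Z_\beta=Z_\beta Z_\alpha$ in $\Sk(\Sigma)$ for all $\alpha,\beta$. The Hamiltonians $\mathcal H_\alpha$, defined by
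\[
\sum_\alpha\mathcal H_\alpha z^\alpha=\log\sum_\alpha Z_\alpha z^\alpha,
\]
have the classical limits $\sum_{[c]=\alpha}c_\Sigma/m(c)$. Those for which $\alpha$ is the class of a closed walk are algebraically independent.
\end{theorem}
\begin{proof}
Rotation numbers depend only on the homotopy class of the vector field. So Proposition \ref{prop_cocomm} applies, and the right-hand side of \eqref{conv} is symmetric in $\xi$ and $\eta$. This gives the commutativity.

The classical limits follow from Proposition \ref{prop_class}. Distinct closed walks are not homotopic on $\Sigma$. The nonzero limits are therefore linear combinations of disjoint sets of generators of a polynomial algebra, and distinct monomials in them are linearly independent. The integral skein algebra is a free module, so the same holds for monomials in the $\mathcal H_\alpha$.
\end{proof}

The classical limits are, up to constant factors, the coefficients $t_{i,j}$ of the traces of powers of the boundary measurement matrix. Thus the term of first order in $h$ in Theorem \ref{thm_comm} is the involutivity theorem of \cite{Ove,AOS}.

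\begin{remark}
For $a=q^n$, the Reshetikhin--Turaev functor \cite{RT} maps $\Sk(\Sigma)$ to the $U_q(\mathfrak{gl}_n)$ skein algebra of $\Sigma$. That algebra quantizes the space of invertible $n\times n$ edge weights modulo gauge transformations. So the Hamiltonians commute in every rank $n$.

For $n=1$ we have $s=q$. If we use the functional $(-q^{-1})^{w(L)}z^{[L]}$ on the torus, then $t=-q^{-1}$, and only flows with values $0$ and $1$ contribute. The resulting sums over vertex-disjoint unions of cycles are the quantum dimer Hamiltonians of \cite{GK}, in the language of networks \cite{Izo}.
\end{remark}

\subsection{Quantum Postnikov moves}
In this part $S$ is again an arbitrary framed surface. There are three moves.

A \emph{white swap} replaces two consecutive white vertices by the other way of splitting one edge into three. A \emph{black swap} does the same for two consecutive black vertices.

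The \emph{square move} takes place in a disc in $S$ with two strands, numbered $1$ and $2$ from the left. Before the move, an edge runs from strand $1$ to strand $2$, and is followed by an edge from strand $2$ to strand $1$. After the move these two edges come in the opposite order. Let $C\subset\Sigma$ be the boundary cycle of the square before the move, oriented along three of its four edges.

\begin{theorem}\label{thm_move}
Let $\Gamma'$ be obtained from $\Gamma$ by one move, and let $\Psi'$ be its partition function. There is a homeomorphism $\varphi:\Sigma'\to\Sigma$, equal to the identity outside the region of the move, such that $\Psi=(\varphi\otimes1)\Psi'$ for a swap and
\begin{align}\label{move}
\big(\E(C)\otimes1\big)\,\Psi=\big((\varphi\otimes1)\Psi'\big)\,\big(\E(C)\otimes1\big)
\end{align}
for a square move.
\end{theorem}
\begin{proof}
Let $T$ and $T'$ be the matrices of the pieces in which the move takes place. On $S$ we draw the paths in the disc that contains the piece. There an embedded arc is determined by its ends, so only the factors on $\Sigma$ have to be compared.

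For a swap, both conjugate pieces are discs with four gates in the same cyclic order. Identifying them gives $T=\varphi(T')$.

For a square move, both conjugate pieces are annuli. We use the coordinate $\mathbb R/4\mathbb Z$ along the core, increasing in the direction of the three edges. Interchanging the incoming bands at the two black vertices gives the following positions of the gates.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{right boundary}}&\multicolumn{2}{c}{\text{left boundary}}\\
&\text{input }1&\text{output }2&\text{input }2&\text{output }1\\\hline
\text{before}&0&2&1&3\\
\text{after}&1&3&0&2
\end{array}
\]
Write $(i\to j)$ for the embedded arc along which the coordinate, lifted to $\mathbb R$, changes from $i$ to $j$. Then
\begin{align*}
T&=\begin{pmatrix}(0\to-1)+(0\to3)&(0\to2)\\(1\to3)&(1\to2)\end{pmatrix},\\
T'&=\begin{pmatrix}(1\to2)&(1\to3)\\(0\to2)&(0\to-1)+(0\to3)\end{pmatrix}.
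\end{align*}
Let $\varphi$ be the shear of the annulus that shifts the right boundary by $-1$ and the left boundary by $-3$. It matches the gates. With $x=(0\to-1)$ and $y=(1\to2)$, we get
\[
T=\begin{pmatrix}x(1+u)&(0\to2)\\(1\to3)&y\end{pmatrix},\qquad
\varphi(T')=\begin{pmatrix}x&(0\to2)\\(1\to3)&y(1+u)\end{pmatrix}.
\]
The arc $x$ crosses $C$ from right to left, and $y$ crosses it from left to right. The other two arcs can be made disjoint from $C$. Proposition \ref{prop_dilog} therefore gives
\begin{align}\label{one}
\E(C)*T=\varphi(T')*\E(C).
\end{align}

Now cut the two networks along the same gates, including the inputs of the piece and no gate inside it. Each path then meets the piece at most once, so \eqref{one} holds for the matrices of the whole cut networks. Passing $\E(C)$ through the layers one at a time gives
\[
\E(C)*T^{[k]}=\varphi\big(T'^{[k]}\big)*\E(C).
\]
The symmetrizer lies outside the annulus. Multiplying by it and taking the closure yields \eqref{move}. The products are well defined, because only finitely many flows have given values outside the square. The case of a swap is the same with $\E(C)$ replaced by $1$.
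\end{proof}

\subsection{The quantum leapfrog map}
The network of the leapfrog map consists of two strands along a cylinder, joined by $N$ disjoint squares that lie alternately on the two sides of the cylinder. It is cylindrical. Perform the square move on every square, and then the white and black swaps between consecutive squares. The resulting network is isotopic to the original one, and the induced change of non-commutative weights is \eqref{leap}; see \cite[Section 5.2]{WL} and \cite{GSTV}.

The isotopy and the homeomorphisms of Theorem \ref{thm_move} compose to a homeomorphism $\varphi$ of $\Sigma$. The cycles $C_1,\dots,C_N$ of the squares are disjoint, so their dilogarithms commute. Put $\E=\E(C_1)\cdots\E(C_N)$.

\begin{definition}
The \emph{quantum non-commutative leapfrog map} is the algebra homomorphism
\[
\mathcal T(x)=\E^{-1}\varphi(x)\,\E
\]
from $\Sk(\Sigma)$ to its completion in the homology classes of $C_1,\dots,C_N$.
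\end{definition}

\begin{theorem}\label{thm_leap}
The classical limit of $\mathcal T$ is the non-commutative leapfrog map \eqref{leap}, acting on weights of closed loops. The Hamiltonians $\mathcal H_\alpha$ commute, and
\[
\mathcal T(\mathcal H_\alpha)=\mathcal H_\alpha\qquad\text{for all }\alpha .
\]
They quantize the invariants $t_{i,j}$ of \cite{WL}, and infinitely many of them are algebraically independent.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm_move} to each move. The isotopy of the torus acts trivially on its skein algebra, so applying $\chi$ gives $\E Z_\alpha=\varphi(Z_\alpha)\E$. Hence $\mathcal T$ fixes each $Z_\alpha$, and therefore each $\mathcal H_\alpha$. Their commutativity, classical limits and independence are given by Theorem \ref{thm_comm}.

It remains to identify the classical limit of $\mathcal T$. The element $h\log\E(C)$ is defined over $\OO$, with classical limit $\sum_d(-1)^dC^d/d^2$. Commutators are divisible by $h$. So conjugation by $\E(C)$ has a classical limit, namely the time-one flow of this Hamiltonian for the Goldman bracket. That flow inserts $(1+u)^{\mp1}$ at each crossing with $C$, so it is a substitution of edge weights.

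By \eqref{one}, this substitution equates the boundary measurements of the old and new squares. Those four measurements determine the weights of the new square up to gauge, because its conjugate annulus is generated by the paths with weights
\[
T'_{11},\qquad T'_{12},\qquad T'_{21},\qquad T'_{22}-T'_{21}(T'_{11})^{-1}T'_{12}.
\]
The Postnikov move of \cite{WL} also preserves the boundary measurements, so the two substitutions agree. The same holds for the swaps, and the composition is \eqref{leap}.
\end{proof}

The proof applies to any sequence of these moves that returns a cylindrical network to an isotopic one. In particular, it quantizes the non-commutative pentagram map of \cite{Ove}.

\begin{remark}
We have not shown that the commutative algebra of Theorem \ref{thm_comm}, together with the skeins of the boundary annuli of $\Sigma$, is maximal in $\Sk(\Sigma)$. Nor have we studied its spectrum.
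\end{remark}

\appendix
\section{Basic Hecke algebra identities}

Let $I$ be a sequence with $k'$ ones and $k''$ twos, where $k=k'+k''$. Let $\sigma_I\in H_k$ be the positive permutation braid that takes the ordered sequence to $I$ without permuting equal terms. The elements $\sigma_I$ form a basis of $H_k$ as a left $H_{k'}\otimes H_{k''}$-module. Let $I'$ be $I$ with the terms $r$ and $r+1$ interchanged. Deodhar's lemma \cite[Section 2.1]{GP} gives
\begin{align}\label{deodhar}
\sigma_I\sigma_r=\begin{cases}
\sigma_{I'},&I_r<I_{r+1},\\
\sigma_{I'}+h\sigma_I,&I_r>I_{r+1},\\
\sigma_{r'}\sigma_I,&I_r=I_{r+1}.
\end{cases}
\end{align}
In the last case, $\sigma_{r'}\in H_{k'}\otimes H_{k''}$ is the crossing of the same two strands within their block. This is exactly the colouring rule of Theorem \ref{thm_tur} for the crossing $\sigma_r$.

\begin{proposition}\label{prop_e}
Let $\J\subset H_k\otimes H_k$ be the left ideal generated by the elements $\sigma_r\otimes1-1\otimes\sigma_r$. There is an element $e_k$, defined over $\OO$, such that $\J e_k=0$ and $1-e_k\in\J$.
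\end{proposition}
\begin{proof}
We work over $\OO$. The algebra $H_k\otimes H_k$ is finite and free over this local ring, and its reduction $\mathbb Q[S_k\times S_k]$ is separable. Hence it is separable, and every finitely generated module that is free over $\OO$ is projective.

Let $y\mapsto\bar y$ be the anti-automorphism of $H_k$ that fixes each $\sigma_r$. The map $x\otimes y\mapsto x\bar y$ identifies $(H_k\otimes H_k)/\J$ with $H_k$, which is free over $\OO$. So the quotient map has a section as a map of left modules. The image of the class of $1$ under this section is the required element $e_k$.
\end{proof}

\end{document}
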